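# Higher extensions of conformal modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Kac and Wakimoto computed $\mathrm{Ext}^1$ between finite irreducible modules over the conformal algebras $\mathrm{Vir}$, $\mathrm{Cur}\,\mathfrak g$ and $\mathrm{Vir}\ltimes\mathrm{Cur}\,\mathfrak g$. We study $\mathrm{Ext}^n$. We give closed formulas for all $n$ when $\mathfrak g=\mathfrak{sl}_2$, and for $n\le\max(2,h^\vee-2)$ for every simple $\mathfrak g$. For all $\mathfrak g$ and $n$, we decide when $\mathrm{Ext}^n$ over $\mathrm{Cur}\,\mathfrak g$ vanishes and when it is infinite-dimensional. We also prove, for all $\mathfrak g$ and $n$, a Künneth formula that reduces the semidirect sum to its current part.

## 1. Results

Let $\mathfrak g$ be a simple complex Lie algebra with highest root $\theta$, normalized by $(\theta,\theta)=2$, and dual Coxeter number $h^\vee$. Put $P_{\mathfrak g}(z)=\sum_n\dim H^n(\mathfrak g)z^n=1+z^3+\cdots$. Throughout, $U$ and $V$ are finite-dimensional irreducible $\mathfrak g$-modules, possibly trivial.

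The module $M(\alpha,\Delta,U)=\mathbb C[\partial]\otimes U$ over $\mathrm{Vir}\ltimes\mathrm{Cur}\,\mathfrak g$ is defined by
$$L_\lambda u=(\partial+\alpha+\Delta\lambda)u,\qquad x_\lambda u=xu\quad(x\in\mathfrak g).$$
The same formulas define the $\mathrm{Cur}\,\mathfrak g$-module $M(U)$ and the rank one $\mathrm{Vir}$-module $M(\alpha,\Delta)$. These include all finite irreducible modules except the one-dimensional ones [CK], which we do not consider. We take Ext in the abelian category of all conformal modules and write
$$\mathcal E(M,M')=\sum_{n\ge0}\dim\mathrm{Ext}^n(M,M')\,z^n .$$

### 1.1. What was known

- Cheng, Kac and Wakimoto [CKW] computed $\mathrm{Ext}^1$ for all three algebras. Later papers, such as [LY, LHW], compute $\mathrm{Ext}^1$ over other conformal algebras.
- Bakalov, Kac and Voronov [BKV] computed the cohomology of $\mathrm{Vir}$ and $\mathrm{Cur}\,\mathfrak g$ with coefficients in one irreducible module. They posed as an open problem the computation of $H^n(R,\mathrm{Chom}(M,M'))$ for these algebras and $n\ge2$. This group is $\mathrm{Ext}^n(M,M')$ (Lemma 1).
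- For $\mathrm{Vir}$, the answer can be extracted from the work of Feigin and Fuchs on vector fields [FF1, FF2]. See also [B] in degree two.
- For $\mathfrak g[t]$, Ext between two *evaluation* modules is known at equal points [GL, FM, BDMN] and at distinct points [T]. The problem over $\mathrm{Cur}\,\mathfrak g$ concerns the one-parameter family joining these two cases.

I know of no earlier computation of $\mathrm{Ext}^n$, $n\ge2$, over $\mathrm{Cur}\,\mathfrak g$ or $\mathrm{Vir}\ltimes\mathrm{Cur}\,\mathfrak g$ with $U$ and $V$ nontrivial. Theorems A and B and Corollary C are the new results.

### 1.2. Currents

For an irreducible $\mathfrak g$-module $E$ of highest weight $\mu$, put
$$h_E=\frac{(\mu,\mu+2\rho)}{2h^\vee},\qquad k_\gamma=\Big\lfloor\frac{(\mu+\rho,\gamma)}{h^\vee}\Big\rfloor,\qquad \ell(E)=\sum_{\gamma>0}k_\gamma ,$$
where $\gamma$ runs over the positive roots. Call $E$ *regular* if $(\mu+\rho,\gamma)\notin h^\vee\mathbb Z$ for all $\gamma$. Let $\varepsilon_q=1$ if $U,V$ are both regular and $q=\ell(U)+\ell(V)$, and let $\varepsilon_q=0$ otherwise. Put
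$$c_q=\sum_{E\text{ regular},\ \ell(E)=q}\dim\mathrm{Hom}_{\mathfrak g}(E\otimes U,V),\qquad r_q=\sum_{j=0}^q(-1)^{q-j}(c_j-\varepsilon_j).$$

A *bar* $[a,b)_q$ is an interval of integers, $a<b\le\infty$, labelled by a *degree* $q$. A *barcode* is a multiset of bars.

**Theorem A.** The barcode $\mathcal B(U,V)$ constructed in §4 has finitely many bars, and over $\mathrm{Cur}\,\mathfrak g$
$$\mathcal E(M(U),M(V))=P_{\mathfrak g}(z)\sum_{[a,b)_q\in\mathcal B(U,V)}(b-a)\,z^q .$$

1. For every $\mathfrak g$ and $q$, there are exactly $r_q$ finite bars and $\varepsilon_q$ infinite bars of degree $q$.
2. If $q\le h^\vee-2$, every bar of degree $q$ is $[q,q+1)$ or $[q,\infty)$.
3. Let $\mathfrak g=\mathfrak{sl}_2$, and let $U,V$ have highest weights $m,n$. If $m-n$ is odd, there are no bars. Otherwise the finite bars are
$$\Big[\tbinom{q+1}2,\tbinom{q+2}2\Big)_q,\qquad q=\tfrac{|m-n|}2+2i<\tfrac{m+n}2,\quad i=0,1,\dots,$$
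and for $m,n$ even there is also the bar $\big[\binom{q+1}2,\infty\big)_q$ with $q=\frac{m+n}2$.
4. For $\mathfrak{sl}_3$, every bar of degree 2 is $[2,4)$ or $[2,\infty)$. For $\mathfrak{sp}_4$, write the highest weights of $U,V$ as partitions $(\mu_1,\mu_2)$, $(\nu_1,\nu_2)$. All bars of degree 2 are $[2,3)$, except that exactly one is $[2,4)$ or $[2,\infty)$ when
$$\big(|\mu_1-\nu_1|=3\text{ and }\mu_2+\nu_2=1\big)\quad\text{or}\quad \mu_1-\nu_2=\nu_1-\mu_2=2.\tag{1}$$
5. Let $\mathfrak g=\mathfrak{sl}_n$ and $V=\mathbb C^n$. Write the highest weight of $U^*$ as $\nu-\rho$ with $\nu\in\mathbb Z^n$. There are no bars unless, for some $i<j$, we have $\nu_i\equiv\nu_j\pmod n$ and the entries of $\nu+\epsilon_j$ are distinct mod $n$. In that case the only bar is $\big[h_E,\,h_E+\frac{\nu_i-\nu_j}n\big)_{\ell(E)}$, where $E$ has highest weight $\nu+\epsilon_j-\rho$.

Part 1 decides, in every degree, whether Ext vanishes and whether it is finite-dimensional.

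### 1.3. The semidirect sum

Let $\pi_p^\pm=(3p^2\pm p)/2$ for $p\ge0$. Given $h_1,h_2\in\mathbb C$, call $p\ge1$ *resonant* if
$$4(h_1-h_2)^2=k^2\big(12(h_1+h_2)+1-9k^2\big)\tag{2}$$
for some integer $k$ with $0\le k<p$ and $p-k$ odd. Put $\beta_0=0$, and for $p\ge1$
$$(\delta_p,\beta_p)=\begin{cases}(\pi_p^+,\pi_p^-)&\text{if $p$ is resonant,}\\(\pi_p^-,\pi_p^+)&\text{otherwise.}\end{cases}$$

The barcode $\mathcal V(h_1,h_2)$ consists of the bars $[\beta_p,\delta_{p+1})_p$, $p\ge0$, with one exception. If $h_1\in\{\pi_i^\pm\}$ and $h_2\in\{\pi_j^\pm\}$, the bars with $p\ge i+j$ are replaced by $[\beta_{i+j},\infty)_{i+j}$ and the two bars $[\pi_p^\pm,\infty)_p$ for each $p>i+j$.

**Theorem B.** Let $M=M(\alpha,\Delta,U)$ and $M'=M(\bar\alpha,\bar\Delta,V)$. Put
$$N=\Delta-\bar\Delta,\qquad h_1=\Delta-h_U,\qquad h_2=1-\bar\Delta-h_V .$$
Over $\mathrm{Vir}\ltimes\mathrm{Cur}\,\mathfrak g$ we have $\mathcal E(M,M')=0$ unless $\alpha=\bar\alpha$ and $N\in\mathbb Z_{\ge0}$. In that case
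$$\mathcal E(M,M')=(1+z)^2P_{\mathfrak g}(z)\sum_{[a,b)_q\in\mathcal B(U,V)}\ \sum_{[\beta,\delta)_p\in\mathcal V(h_1,h_2)}z^{p+q}\,(\chi_0+z\chi_1),$$
where $\chi_0$ and $\chi_1$ are, respectively, the indicators of the conditions
$$a+\beta\le N<\min(a+\delta,\,b+\beta),\qquad \max(a+\delta,\,b+\beta)\le N<b+\delta .$$

Only $\mathfrak{sl}_2$, $\mathfrak{sl}_3$ and $\mathfrak{sp}_4$ have $h^\vee\le3$. Hence the two theorems give $\dim\mathrm{Ext}^n$ in closed form for all $n\le\max(2,h^\vee-2)$, and for all $n$ in cases A3 and A5. For example:

**Corollary C.** Let $U,V$ be nontrivial.

(a) Over $\mathrm{Cur}\,\mathfrak g$, the space $\mathrm{Ext}^2(M(U),M(V))$ is infinite-dimensional if and only if $U\cong V\cong\mathfrak g$. Otherwise $r_2=c_2-c_1+c_0$, and the dimension is $3r_2$ for $\mathfrak{sl}_2$, $2r_2$ for $\mathfrak{sl}_3$, $r_2+1$ for $\mathfrak{sp}_4$ when (1) holds, and $r_2$ in all other cases.

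(b) Suppose that $h^\vee\ge4$, that $\alpha=\bar\alpha$, and that $U,V$ are not both adjoint. Over $\mathrm{Vir}\ltimes\mathrm{Cur}\,\mathfrak g$:

| $N$ | $0$ | $1$ | $2$ | $3$ | $5$ or $7$ | other |
|---|---|---|---|---|---|---|
| $\dim\mathrm{Ext}^2(M,M')$ | $c_0$ | $2c_1$ | $c_2+2c_0$ | $c_1-c_0$ | $c_0$ | $0$ |

The proof also gives the Virasoro case. In substance this case is due to Feigin and Fuchs.

**Corollary D.** Let $N=\Delta-\bar\Delta\in\mathbb Z_{\ge0}$. Over $\mathrm{Vir}$, the series $\mathcal E(M(\alpha,\Delta),M(\alpha,\bar\Delta))$ equals

- $z^p(1+z)^2$ if $\pi_p^+\le N<\pi_{p+1}^-$;
- $z^{p-1}(1+z)^3$ if $\pi_p^-\le N<\pi_p^+$ and $4(\Delta+\bar\Delta-1)^2=k^2(12N+13-9k^2)$ for some integer $0\le k<p$ with $p-k$ odd;
- $0$ otherwise.

**What is not proved.** In rank at least two and degree $q>\max(2,h^\vee-2)$, I determine the number of bars of $\mathcal B(U,V)$, but in general I have no closed formula for their endpoints. They are given by the Smith normal forms of finitely many $c_q\times c_{q+1}$ matrices, the differentials of the complex (5) below.

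## 2. Reduction to Lie algebra homology

Let $R$ be one of the three conformal algebras. Conformal $R$-modules are the same as *discrete* modules over the extended annihilation algebra $\mathcal L$ [BKV, Prop. 1.1]. Here $\mathcal L$ is spanned by $\partial$ and the modes $a_{(n)}$, $n\ge0$. Discrete means that each vector is killed by $a_{(n)}$ for $n\gg0$.

Write $xt^n=x_{(n)}$, $e_k=-L_{(k+1)}$ and $\zeta=L_{(0)}-\partial$. Then $\zeta$ is central, and
$$[e_i,e_j]=(j-i)e_{i+j},\qquad [e_k,xt^n]=n\,xt^{n+k}.$$
Put $\mathfrak l=\bigoplus_{k\ge1}\mathbb Ce_k$ and $\mathfrak u=t\mathfrak g[t]$. We give $e_k$ and $xt^k$ the *$t$-degree* $k$. As a vector space, $\mathcal L=\mathbb C\partial\oplus\mathfrak b$ with $\mathfrak b=\mathfrak r\ltimes\mathfrak a$, where:

| $R$ | $\mathfrak r$ | $\mathfrak a$ |
|---|---|---|
| $\mathrm{Vir}$ | $\mathbb C\zeta\oplus\mathbb Ce_0$ | $\mathfrak l$ |
| $\mathrm{Cur}\,\mathfrak g$ | $\mathfrak g$ | $\mathfrak u$ |
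| $\mathrm{Vir}\ltimes\mathrm{Cur}\,\mathfrak g$ | $\mathbb C\zeta\oplus\mathbb Ce_0\oplus\mathfrak g$ | $\mathfrak l\ltimes\mathfrak u$ |

We regard $\mathrm{Vir}$ as the case $\mathfrak g=0$, $U=V=\mathbb C$. Then $M=\mathrm{Ind}_{\mathfrak b}^{\mathcal L}U$, where $\mathfrak a$, $\zeta$ and $e_0$ act on $U$ by $0$, $\alpha$ and $-\Delta$.

Let $F=V^*[t]$, with the natural action of $\mathfrak g[t]$ and
$$e_k(\xi t^j)=\big(j+\bar\Delta(k+1)\big)\xi t^{j+k}.\tag{3}$$
Put $\mathcal H_q=(H_q(\mathfrak a,F)\otimes U)^{\mathfrak g}$, and let $\mathcal H_{q,j}$ be its part of $t$-degree $j$.

**Lemma 1.** We have $\mathrm{Ext}^n(M,M')\cong H^n(R,\mathrm{Chom}(M,M'))$. For $\mathrm{Cur}\,\mathfrak g$,
$$\mathcal E(M,M')=P_{\mathfrak g}(z)\sum_q\dim\mathcal H_q\,z^q .$$
For the other two algebras, $\mathcal E(M,M')=0$ unless $\alpha=\bar\alpha$ and $N\in\mathbb Z_{\ge0}$, and then
$$\mathcal E(M,M')=(1+z)^2P_{\mathfrak g}(z)\sum_q\dim\mathcal H_{q,N}\,z^q .$$

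*Proof.* Induction from $\mathfrak b$ is exact, preserves discreteness, and is left adjoint to restriction. So $\mathrm{Ext}^n(M,M')=\mathrm{Ext}^n(\mathbb C,U^*\otimes M')$, the latter taken in discrete $\mathfrak b$-modules.

For a discrete $\mathfrak b$-module $Y$, the complex of continuous cochains is
$$C_c^\bullet(\mathfrak b,Y)=\varinjlim_k C^\bullet(\mathfrak b/\mathfrak a_{\ge k},Y^{\mathfrak a_{\ge k}}).$$
It is exact in $Y$. If $Y$ is injective, then $Y^{\mathfrak a_{\ge k}}$ is injective over $\mathfrak b/\mathfrak a_{\ge k}$, so the higher cohomology vanishes. Hence
$$\mathrm{Ext}^n(M,M')=H_c^n(\mathfrak b,U^*\otimes M').$$

On basic cochains of $R$ with values $f_\lambda\in\mathrm{Chom}(M,M')$, the operator $\partial$ is multiplication by $\sum\lambda_i-\lambda$. The reduced complex of [BKV] is therefore obtained by setting $\lambda=\sum\lambda_i$. Taking Taylor coefficients identifies it with the complex of cochains of $\mathcal L$ relative to $\mathbb C\partial$ that take values in $\mathrm{Hom}_{\mathbb C}(M,M')$ and are continuous on each vector of $M$. Since $M=\mathbb C[\partial]\otimes U$ and $\mathcal L/\mathbb C\partial\cong\mathfrak b$, restriction to $\mathfrak b$ and $U$ is an isomorphism onto $C_c^\bullet(\mathfrak b,U^*\otimes M')$. This proves the first claim.

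The reductive algebra $\mathfrak r$ acts semisimply on $C_c^\bullet(\mathfrak a,U^*\otimes M')$, and its nontrivial finite-dimensional irreducible modules have no cohomology. Thus
$$H_c^\bullet(\mathfrak b,U^*\otimes M')=H^\bullet(\mathfrak r)\otimes H_c^\bullet(\mathfrak a,U^*\otimes M')^{\mathfrak r}.$$

For $v\in V$, put $v_j=(\partial+\bar\alpha)^jv/j!$, with $v_j=0$ for $j<0$. Then
$$x_{(k)}v_{j+k}=(xv)_j,\qquad L_{(k+1)}v_{j+k}=\big(j+\bar\Delta(k+1)\big)v_j .$$
So $C_c^\bullet(\mathfrak a,U^*\otimes M')$ is the graded dual of $\Lambda^\bullet\mathfrak a\otimes F\otimes U$. On chains of $t$-degree $j$, the element $\zeta$ acts by $\alpha-\bar\alpha$ and $e_0$ acts by $j-N$. The formulas follow. ∎

## 3. Tools

### 3.1. Barcodes

The following decomposition is familiar from persistent homology. Let $K_\bullet$ be a complex, in degrees $q\ge0$, of finitely generated graded free $\mathbb C[t]$-modules whose differential vanishes mod $t$. Then $K$ is a direct sum of complexes
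$$t^b\mathbb C[t]\hookrightarrow t^a\mathbb C[t]\qquad(\text{in degrees }q+1,\,q),\tag{4}$$
with $a<b\le\infty$ and $t^\infty=0$. Indeed, the boundaries are graded free, so $K_q=Z_q\oplus K_q'$, where $Z_q$ denotes the cycles. Now put each map $K'_{q+1}\to Z_q$ in graded Smith normal form.

The resulting bars $[a,b)_q$ form the barcode of $K$. It has three properties:

- The dimension of $H_q(K)$ in $t$-degree $j$ is the number of bars of degree $q$ containing $j$.
- $\dim H_q(K/(t-1)K)$ is the number of infinite bars of degree $q$.
- The $t$-degrees of the generators of $K_q$ are the left ends of the bars of degree $q$ together with the finite right ends of the bars of degree $q-1$.

### 3.2. The affine resolution

For a $\mathfrak g$-module $E$, let $\widehat E=\mathrm{Ind}_{\mathfrak g[t^{-1}]}^{\mathfrak g[t^{\pm1}]}E$, with $t^{-1}\mathfrak g[t^{-1}]$ acting on $E$ by zero. It is freely generated by $E$ over $\mathfrak u$. The parabolic BGG resolution at level zero ([GL], [Ku, Ch. IX]) is an exact sequence of $\mathfrak g[t^{\pm1}]$-modules
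$$\cdots\to P_1\to P_0\to\mathbb C\to0,\qquad P_q=\bigoplus_{E\text{ regular},\ \ell(E)=q}\widehat E .$$
It is graded, with $E$ in $t$-degree $h_E$. This number is also the sum of the $t$-degrees of the inversion roots $\mathfrak g_\gamma t^j$, $1\le j\le k_\gamma$. Thus, for regular $E$,
$$h_E=\sum_{\gamma>0}\tbinom{k_\gamma+1}2 .$$

The next fact is essentially in [Ko2].

**Lemma 2.** If $E$ is regular and $\ell(E)<h^\vee$, then $h_E=\ell(E)$.

*Proof.* Since $k_\gamma\le k_\theta$, it suffices to show that $k_\theta\le1$. From $(2\rho,\theta)=2h^\vee-2$, there are $2h^\vee-4$ positive roots with $(\gamma,\theta)=1$. They form $h^\vee-2$ pairs $\{\gamma,\theta-\gamma\}$. If $k_\theta\ge2$, each pair contains a root with $k_\gamma\ge1$, so $\ell(E)\ge h^\vee$. ∎

## 4. Proof of Theorem A

Define
$$K=\big((P\otimes F)_{\mathfrak u}\otimes U\big)^{\mathfrak g},\qquad K_q=\bigoplus_{E\text{ regular},\ \ell(E)=q}(E\otimes V^*\otimes U)^{\mathfrak g}\otimes\mathbb C[t].\tag{5}$$
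Since $P$ is a $\mathfrak u$-free resolution, $H_q(K)=(H_q(\mathfrak u,F)\otimes U)^{\mathfrak g}$.

Multiplication by $t$ on $F$ commutes with $\mathfrak g[t]$, so $K$ is a complex of graded free $\mathbb C[t]$-modules. The rank of $K_q$ is $c_q$, and the generators coming from $E$ have $t$-degree $h_E$. The total rank is finite, because only constituents $E$ of $U^*\otimes V$ contribute. The differential vanishes mod $t$, because the irreducible summands of $P_{\mathfrak u}$ are pairwise non-isomorphic.

Let $\mathcal B(U,V)$ be the barcode of $K$. The displayed formula of Theorem A follows from Lemma 1.

### 4.1. The infinite bars

Write $X(c)$ for the evaluation module at $t=c$. Put
$$G_q(X,X')=\big(X\otimes H_q(\mathfrak u,X'(1))\big)^{\mathfrak g}=H_q\big(\mathfrak g[t],\mathfrak g;X(0)\otimes X'(1)\big).$$
The following is a special case of Teleman's theorem [T]. We give a short proof, modelled on Demazure's proof of Bott's theorem.

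**Lemma 3.** Let $X,X'$ be irreducible. If both are regular, then $G_\bullet(X,X')$ is one-dimensional and lies in degree $\ell(X)+\ell(X')$. Otherwise it is zero.

*Proof.* Write $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ and $\hat{\mathfrak n}=\mathfrak n_-\oplus\mathfrak u$. Let $T_q(\mu)$ be the $\mu$-weight space of $H_q(\hat{\mathfrak n},X'(1))$.

Let $\gamma_1,\dots,\gamma_r$ be the simple roots and put $\gamma_0=-\theta$. Let $\mathfrak s_i\subset\mathfrak g[t^{\pm1}]$ be the corresponding copies of $\mathfrak{sl}_2$, with lowering operators $f_i\in\hat{\mathfrak n}$. In particular $f_0\in\mathfrak g_\theta t$. Then $\hat{\mathfrak n}=\mathbb Cf_i\ltimes\hat{\mathfrak n}_i$, where $\hat{\mathfrak n}_i$ is the sum of the other affine root spaces.

The algebra $\mathfrak h+\mathfrak s_i$ acts locally finitely on $\hat{\mathfrak n}_i$ and on $X'(1)$, and hence on $W_q=H_q(\hat{\mathfrak n}_i,X'(1))$. There is an exact sequence
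$$0\to H_0(\mathbb Cf_i,W_q)\to H_q(\hat{\mathfrak n},X'(1))\to H_1(\mathbb Cf_i,W_{q-1})\to0 .$$
An irreducible summand of $W_q$ of highest weight $\mu$ contributes the weight $\mu$ to $H_0$. It contributes the weight $s_i\cdot\mu=\mu-(\langle\mu,\gamma_i^\vee\rangle+1)\gamma_i$ to $H_1$. Therefore
$$T_\bullet(\mu)=0\ \text{ if }\langle\mu,\gamma_i^\vee\rangle=-1,\qquad T_{q+1}(s_i\cdot\mu)\cong T_q(\mu)\ \text{ if }\langle\mu,\gamma_i^\vee\rangle\ge0 .$$

In terms of $\nu=\mu+\rho$, the $s_i$ are the reflections in the walls of the fundamental alcove of the arrangement $(\nu,\gamma)\in h^\vee\mathbb Z$. The only integral weight inside this alcove is $\rho$. Move $\nu$ into the closed alcove one reflection at a time. We find that $T_\bullet(\mu)=0$ if $\nu$ lies on a wall. Otherwise $T_q(\mu)\cong T_{q-l}(0)$, where $l$ is the number of walls separating $\nu$ from $\rho$.

Now let $\mu$ be the highest weight of $X^*$. By Kostant's theorem [Ko1], dominant weights occur in the $\mathfrak n_-$-homology of a finite-dimensional $\mathfrak g$-module only in degree zero. The Hochschild–Serre spectral sequence for $\mathfrak u\subset\hat{\mathfrak n}$ therefore gives $T_q(\mu)=G_q(X,X')$. Regularity and $\ell$ are invariant under duality. So $G_\bullet(X,X')=0$ if $X$ is not regular, and $G_q(X,X')\cong G_{q-\ell(X)}(\mathbb C,X')$ if it is.

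The automorphism $t\mapsto1-t$ shows that $G$ is symmetric in its two arguments, so the same reduction applies to $X'$. Finally, $G_\bullet(\mathbb C,\mathbb C)=(P_{\mathfrak u})^{\mathfrak g}=\mathbb C$, in degree zero. ∎

### 4.2. Parts 1, 2, 3 and 5

We have $H_q(K/(t-1)K)=G_q(U,V^*)$, so there are $\varepsilon_q$ infinite bars of degree $q$. If $n_q$ is the number of finite bars of degree $q$, counting generators gives $c_q=\varepsilon_q+n_q+n_{q-1}$. Hence $n_q=r_q$, which is part 1.

Part 2 follows from Lemma 2, applied to the generators of $K_q$ and $K_{q+1}$.

For $\mathfrak{sl}_2$, the only regular module with $\ell(E)=q$ has highest weight $2q$, and $h_E=\binom{q+1}2$. By the Clebsch–Gordan rule, $c_q=1$ if $m-n$ is even and $\frac{|m-n|}2\le q\le\frac{m+n}2$, and $c_q=0$ otherwise. Part 3 now follows from part 1.

In part 5, the regular constituents of $U^*\otimes\mathbb C^n$ correspond to the vectors $\nu+\epsilon_k$ whose entries are distinct mod $n$. If one exists, then $\nu$ has exactly one congruent pair $\nu_i\equiv\nu_j$, $i<j$, and the possible values of $k$ are exactly $i$ and $j$. So $K$ has two generators. The $t$-degree for $k=i$ exceeds that for $k=j$ by $(\nu_i-\nu_j)/n$. Since $\mathbb C^n$ is not regular, the two generators form one finite bar.

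### 4.3. Part 4

Here $h^\vee=3$, so every bar of degree 2 starts at 2 by Lemma 2.

For $\mathfrak{sl}_3$ we have $k_\theta-k_{\gamma_1}-k_{\gamma_2}\in\{0,1\}$. Thus $\ell(E)=3$ forces the $k_\gamma$ to be $2,1,0$, and $h_E=4$. This proves the claim for $\mathfrak{sl}_3$.

For $\mathfrak{sp}_4$, the regular highest weights with $\ell\le3$ are:

| weight | $(0,0)$ | $(2,0)$ | $(3,1)$ | $(3,3)$ | $(5,1)$ |
|---|---|---|---|---|---|
| $\ell$ | 0 | 1 | 2 | 3 | 3 |
| $h_E$ | 0 | 1 | 2 | 3 | 4 |

So the bars of degree 2 are $[2,3)$, $[2,4)$ or $[2,\infty)$. Let $\kappa$ be the number of those different from $[2,3)$.

Put $Y=V^*(1)\otimes U(0)$. Let $A_q\subset\Lambda^q(\mathfrak gt)$ be the space of cycles for $\mathfrak u$. It is the part of $H_q(\mathfrak u)$ of $t$-degree $q$. The spaces $B_q=(A_q\otimes Y)_{\mathfrak g}$ form a subcomplex $(B,d)$ of $(\Lambda\mathfrak u\otimes Y)_{\mathfrak g}$.

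In $\Lambda^q\mathfrak u\otimes F$, the part of $t$-degree $q$ is $\Lambda^q(\mathfrak gt)\otimes V^*$. It contains no nonzero boundaries. An element of it is a cycle exactly when both the bracket part and the action part of the differential kill it. Hence $H_q(K)$ in $t$-degree $q$ is $\ker(d|B_q)$.

It follows that $\dim\ker(d|B_2)$ counts all bars of degree 2, and $\dim\ker(d|B_3)$ counts the bars of degree 3 starting at 3. Also, $\dim B_3$ counts the generators of $K_3$ of $t$-degree 3. So the rank of $d|B_3$ counts the bars $[2,3)_2$, and
$$\kappa=\dim H_2(B).$$

Let $\mathfrak m\ltimes\mathfrak v$ be the Siegel parabolic, with $\mathfrak m=\mathfrak{gl}_2$ and $\mathfrak v=S^2\mathbb C^2$ abelian. For $0\le q\le3$, the space $\Lambda^q(\mathfrak vt)\subset A_q$ is an irreducible $\mathfrak m$-module killed by $\mathfrak v$. The highest weights are $(0,0),(2,0),(3,1),(3,3)$. By the table, $\Lambda^q(\mathfrak vt)$ generates $A_q$.

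We compute $H_2(\mathfrak v\oplus\mathfrak vt,Y)_{\mathfrak m}$ in two ways. First take homology along $\mathfrak v$. This gives the spaces $(\Lambda^q(\mathfrak vt)\otimes H_j(\mathfrak v,Y))_{\mathfrak m}$, which are dual to
$$\mathrm{Hom}_{\mathfrak m}\big(\Lambda^q\mathfrak v,H^j(\mathfrak v,Y^*)\big).$$
For $j>0$ this vanishes, since by Kostant's theorem no highest weight of $H^j(\mathfrak v,Y^*)$ is $\mathfrak g$-dominant. For $j=0$ it is $\mathrm{Hom}_{\mathfrak g}(A_q,Y^*)$. The inclusion $\Lambda(\mathfrak vt)\subset\Lambda\mathfrak u$ thus identifies the remaining complex with $B$ in degrees at most 3. So the group is $H_2(B)$.

Second, write $\mathfrak v\oplus\mathfrak vt=\mathfrak v(1-t)\oplus\mathfrak vt$. The first summand acts only on $U$, and the second only on $V^*$. All finite-dimensional $\mathfrak{sp}_4$-modules are self-dual, so
$$\kappa=\sum_{i+j=2}\dim\big(H^i(\mathfrak v,U)\otimes H^j(\mathfrak v,V)\big)^{\mathfrak m}.$$

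Write $\mu+\rho=(a,b)$ and $\nu+\rho=(a',b')$, where $\rho=(2,1)$. By Kostant's theorem, $H^i(\mathfrak v,U)$ is irreducible. For $i=0,1,2$, its highest weight plus $\rho$ is $(a,b)$, $(a,-b)$, $(b,-a)$ respectively. Two $\mathfrak{gl}_2$-modules with such shifted weights $(x,y)$ and $(x',y')$ are dual exactly when $x+y'=y+x'=3$.

The terms $(i,j)=(0,2),(2,0)$ therefore give the condition $|a-a'|=b+b'=3$. The term $(1,1)$ gives $a-b'=a'-b=3$. These are the two mutually exclusive cases of (1). So $\kappa=1$ if (1) holds and $\kappa=0$ otherwise. This completes the proof of Theorem A. ∎

## 5. The Virasoro barcode

This section follows the method of Feigin and Fuchs and uses two published results.

**The resolution** ([RW], [FF2]; see [M] for this form). There is a graded free resolution $Q_\bullet\to\mathbb C$ over $\mathfrak l$. The module $Q_p$ has one generator $v_\eta$ in each $t$-degree $\eta\in\{\pi_p^-,\pi_p^+\}$. Up to sign, the components of $Q_{p+1}\to Q_p$ are the Virasoro singular vector operators $O_{r,s}\in U(\mathfrak l)$ at central charge zero, with these labels $(r,s)$:

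| | from $\pi_{p+1}^-$ | from $\pi_{p+1}^+$ |
|---|---|---|
| to $\pi_p^-$ | $(1,3p+1)$ | $(2p+1,2)$ |
| to $\pi_p^+$ | $(2p+1,1)$ | $(1,3p+2)$ |

For $p=0$ the two rows coincide and count as one row.

**The projection formula** ([FF2]; [Ke, eq. (35)], with the parameters there set to $t=3/2$, $\lambda=-h_2$, $\mu=\eta+h_2-h_1$). Let $\mathfrak l$ act on vectors $w_j$ by
$$e_kw_j=(j+kh_2-h_1)w_{j+k}.$$
Choose $y_i$ with $y_i^2=24h_i+1$, and put $\sigma_\pm=(y_1\pm y_2)/2$. If $O_{r,s}$ lies in the row $\eta$ of the table, then $O_{r,s}w_\eta=f_{r,s}w_{\eta+rs}$, where
$$f_{r,s}^2=\prod_{m,n}\frac{\big(\sigma_+^2-(3m-2n)^2\big)\big(\sigma_-^2-(3m-2n)^2\big)}{36}.\tag{6}$$
Here $m$ runs from $-\frac{r-1}2$ to $\frac{r-1}2$ and $n$ from $-\frac{s-1}2$ to $\frac{s-1}2$, in steps of one.

Fix $N\in\mathbb Z$. Let $\mathcal F=\mathbb C[t^{\pm1}]$ be the $\mathfrak l$-module with
$$e_kt^m=\big(m-N+h_1+k(1-h_2)\big)t^{m+k}.\tag{7}$$
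Let $D$ be the part of $(Q\otimes\mathcal F)_{\mathfrak l}$ of $t$-degree $N$. It has the basis $[v_\eta\otimes t^{N-\eta}]$. The basis vectors with $\eta\le j$ span a subcomplex $D^{\le j}$, which is the part of $(Q\otimes t^{N-j}\mathbb C[t])_{\mathfrak l}$ of $t$-degree $N$.

**Proposition 4.** The barcode of the Rees complex $\bigoplus_jD^{\le j}t^j$ is $\mathcal V(h_1,h_2)$.

*Proof.* For $y\in Q$ of $t$-degree $j$, formula (7) gives
$$[e_ky\otimes t^{N-j-k}]=(j+kh_2-h_1)\,[y\otimes t^{N-j}].$$
So the matrix entries of $d:D_{p+1}\to D_p$ are $\pm f_{r,s}$. For generic $h_1,h_2$ they are all nonzero, and $d^2=0$ then forces every differential to have rank one. By continuity, the rank is always at most one.

By (6), an entry vanishes exactly when one of $\sigma_\pm$ is an integer $\sigma$ with $|\sigma|\le3p+1$ that satisfies the corresponding condition:

| | from $\pi_{p+1}^-$ | from $\pi_{p+1}^+$ |
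|---|---|---|
| to $\pi_p^-$ | $\sigma\equiv p\pmod 2$ | $3\nmid\sigma$ |
| to $\pi_p^+$ | $3\mid\sigma$ | $\sigma\not\equiv p\pmod 2$ |

Each such $\sigma$ kills exactly one row or one column. The matrix vanishes exactly when both rows or both columns are killed. This means that $\sigma_\pm$ are integers of opposite parity, exactly one of them is divisible by 3, and both have absolute value at most $3p+1$.

The first two conditions say that $y_1,y_2$ are integers prime to 6. Since $24\pi_i^\pm+1=(6i\pm1)^2$, this is the exceptional case $h_1\in\{\pi_i^\pm\}$, $h_2\in\{\pi_j^\pm\}$. In that case $\max|\sigma_\pm|$ differs from $3(i+j)$ by at most one. So the matrix vanishes exactly for $p\ge i+j$.

If the matrix is nonzero, there is exactly one finite bar of degree $p$. It starts at the label of the highest nonzero row and ends at the label of the lowest nonzero column.

The numbers $\sigma_\pm^2$ are the roots of
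$$X^2-\big(12(h_1+h_2)+1\big)X+36(h_1-h_2)^2 .$$
Hence (2) says that one of $\sigma_\pm$ equals $\pm3k$. By the last table, the row $\pi_p^+$ is killed exactly when $p$ is resonant, and the column $\pi_{p+1}^-$ is killed exactly when $p+1$ is resonant. The bar is therefore $[\beta_p,\delta_{p+1})_p$.

The generators not used by finite bars start infinite bars. These are exactly the infinite bars of $\mathcal V(h_1,h_2)$. ∎

## 6. Proof of Theorem B

We separate the Virasoro and current directions with the Sugawara construction, as in the coset construction of Goddard, Kent and Olive.

**Step 1: a resolution over $\mathfrak a=\mathfrak l\ltimes\mathfrak u$.** Let $\{x_c\}$ be an orthonormal basis of $\mathfrak g$. The level zero Sugawara operators on $P$ are
$$S_k=\frac1{2h^\vee}\sum_c\sum_{i+j=k}:\!(x_ct^i)(x_ct^j)\!:\,,$$
where the factor with the smaller exponent stands on the right. By [Ka, §12.8],
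$$[S_k,xt^n]=n\,xt^{n+k},\qquad [S_i,S_j]=(j-i)S_{i+j}.$$
These operators commute with homomorphisms of $\mathfrak g[t^{\pm1}]$-modules and vanish on $\mathbb C$. So $e_k\mapsto S_k$ makes $P\to\mathbb C$ a resolution by $\mathfrak a$-modules.

Let $\mathfrak u$ act trivially on $Q$. Then $Q\otimes P$ is a resolution of $\mathbb C$ over $\mathfrak a$. It is free, because $U(\mathfrak l)\otimes P_q\cong U(\mathfrak a)\otimes_{U(\mathfrak u)}P_q$ and $P_q$ is $\mathfrak u$-free. It is compatible with $\mathfrak g$ and with the grading. Taking coinvariants first for $\mathfrak u$ and then for $\mathfrak l$ gives
$$\mathcal H_\bullet=H_\bullet\big((Q\otimes K)_{\mathfrak l}\big),\tag{8}$$
where $K$ is the complex (5) with its induced $\mathfrak l$-action.

**Step 2: the action of $\mathfrak l$ on $K$.** For $v\in E\subset\widehat E$ and $k\ge1$,
$$2h^\vee S_kv=\sum_c\Big(2(x_ct^k)x_cv+\sum_{i=1}^{k-1}(x_ct^i)(x_ct^{k-i})v\Big).$$
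In $(\widehat E\otimes F)_{\mathfrak u}=E\otimes F$ we have $[yw\otimes f]=-[w\otimes yf]$ for $y\in\mathfrak u$. Put $\Omega=\sum_cx_c\otimes x_c$, acting on $E\otimes V^*$. The Casimir element acts on $V^*$ by $2h^\vee h_V$, so
$$[S_kv\otimes f]=t^k\Big(-\frac{\Omega}{h^\vee}+(k-1)h_V\Big)(v\otimes f).$$

On $(E\otimes V^*\otimes U)^{\mathfrak g}$, the Casimir element of $E\otimes V^*$ agrees with that of $U$. Hence $\Omega/h^\vee=h_U-h_E-h_V$ there, and $S_k$ contributes $(h_E+kh_V-h_U)t^k$.

An element of $(E\otimes V^*t^j\otimes U)^{\mathfrak g}$ has $t$-degree $m=h_E+j$. Adding the contribution (3), we find that $e_k$ acts on it by
$$\big(m+\bar\Delta-h_U+k(\bar\Delta+h_V)\big)t^k=\big(m-N+h_1+k(1-h_2)\big)t^k .$$
This is formula (7), and it does not involve $E$.

So the $\mathfrak l$-action on $K$ depends only on the grading and on multiplication by $t$. **The decomposition of $K$ into the complexes (4) is therefore a decomposition of complexes of $\mathfrak l$-modules**, and each summand is an inclusion of submodules of $\mathcal F$.

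**Step 3: counting.** In $t$-degree $N$, the bar $[a,b)_q$ contributes to (8) the cone of the inclusion $D^{\le N-b}\hookrightarrow D^{\le N-a}$, shifted by $q$. With $D^{\le-\infty}=0$, we get
$$\mathcal H_{n,N}\cong\bigoplus_{[a,b)_q\in\mathcal B(U,V)}H_{n-q}\big(D^{\le N-a}/D^{\le N-b}\big).\tag{9}$$

By Proposition 4, the filtered complex $D$ splits according to $\mathcal V(h_1,h_2)$. A bar $[\beta,\delta)_p$ contributes to the homology of the subquotient in (9) exactly when just one of its ends lies in $(N-b,\,N-a]$.

- If this end is $\beta$, the contribution is one-dimensional in degree $p$. The condition is $N-b<\beta\le N-a<\delta$, that is, $\chi_0=1$.
- If this end is $\delta$, the contribution is one-dimensional in degree $p+1$. The condition is $\beta\le N-b<\delta\le N-a$, that is, $\chi_1=1$.

Lemma 1 completes the proof. ∎

## 7. The corollaries, and comparison with degree one

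*Proof of Corollary C.* The regular modules with $\ell=0$ and $\ell=1$ are $\mathbb C$ and $\mathfrak g$. So $\varepsilon_0=\varepsilon_1=0$, and $\varepsilon_2=1$ exactly when $U\cong V\cong\mathfrak g$. Since $P_{\mathfrak g}\equiv1\pmod{z^3}$, part (a) follows from Theorem A.

In (b), every bar of degree $q\le2$ is $[q,q+1)$. By (9), it contributes one dimension to $\mathcal H_{p+q,N}$ if $N-q\in\{\pi_p^\pm\}$, and nothing otherwise. The nonzero dimensions in degrees at most 2 are therefore:

- $\mathcal H_{0,N}$: $c_0$ for $N=0$;
- $\mathcal H_{1,N}$: $c_1,\ c_0$ for $N=1,2$;
- $\mathcal H_{2,N}$: $c_2,\ c_1-c_0,\ c_0,\ c_0$ for $N=2,3,5,7$.

Multiplying by $(1+z)^2$ gives the table. ∎

*Proof of Corollary D.* Here $h_1=\Delta$, $h_2=1-\bar\Delta$ and $\mathcal H_{\bullet,N}=H_\bullet(D^{\le N})$. So we count the bars of $\mathcal V(h_1,h_2)$ that contain $N=h_1+h_2-1$. For the bars $[\beta_p,\delta_{p+1})_p$, this count and Lemma 1 give the stated formula.

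The exceptional case changes nothing provided $N<\beta_m$, where $m=i+j$. We have $N<\pi_i^++\pi_j^+=\pi_m^+-3ij$. If $ij\ne0$, then $3ij\ge m$, so $N<\pi_m^-\le\beta_m$. If $ij=0$, the only multiple of 3 among $\sigma_\pm$ is $\pm3m$. Then $m$ is not resonant, and $\beta_m=\pi_m^+>N$. ∎

In degree one, the sporadic parameters of [CKW] become instances of the single equation (2):

- For $\mathrm{Vir}$, resonance of $p=2$ reads $(\Delta+\bar\Delta-1)^2=3N+1$. For $N=5$ this gives $(\Delta,\bar\Delta)=(5,0)$ and $(1,-4)$. For $N=6$ it gives $\Delta=(7\pm\sqrt{19})/2$.
- For $\mathfrak{sl}_2$ with $U,V$ nontrivial and $\dim V=\dim U\pm2$, the bar $[1,3)_1$ contributes to $\mathrm{Ext}^1$ at $N=2$ exactly when $h_1=h_2$. This gives $\Delta=(5\mp\dim U)/4$.

Theorem B also corrects two small points in §5 of the arXiv version of [CKW]. The cocycle $\lambda^2$ in case (I2) gives a non-split extension whenever $\Delta-\bar\Delta=1$. The extensions of Proposition 5.2(ii) exist for every common value of $\alpha$.
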